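\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Momentum distributions in the domain of the Nelson Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which probability densities occur as the particle momentum distribution of a vector in the form domain, or in the operator domain, of the Nelson Hamiltonian. All states of finite energy have the same high-momentum tail, and the known thresholds for their Sobolev regularity follow from this. We also prove that a Gross transform maps a Sobolev space to a subspace intersecting it trivially if and only if the dressing function lacks the corresponding moment. This holds for every positive order and needs no auxiliary hypothesis.
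\end{abstract}

\section{Introduction}

The Nelson model couples a non-relativistic particle linearly to a scalar Bose field. Let $\omega(k)=\sqrt{k^2+m^2}$ on $\R^3$ with $m\ge0$, and let $v=g\,\omega^{-1/2}$ with $g>0$. The Hamiltonian $H$ is obtained from the formal expression
\begin{equation}\label{formal}
 H_0+\int v(k)\big(e^{ikx}a_k+e^{-ikx}a_k^*\big)\,dk,\qquad H_0=p^2+d\Gamma(\omega),
\end{equation}
by restricting the integral to $|k|\le\Lambda$, adding a divergent constant $E_\Lambda$, and letting $\Lambda\to\infty$ \cite{Nelson}. Its form domain is the image of $D(H_0^{1/2})$ under a Gross transform $U_f^*$, whose dressing function $f$ decays like $|k|^{-5/2}$. Griesemer and W\"unsch \cite{GW} answered a question of Nelson by proving that
\begin{equation}\label{GWresult}
 D(|H|^{1/2})\subset D(|p|^s)\quad\text{for }s<1,\qquad D(|H|^{1/2})\cap D(|p|)=\{0\}.
\end{equation}

Both statements concern only the momentum density $\rho_\Psi(p)=\|\Psi(p)\|^2$ of the particle. In this paper we find all densities that occur. A probability density $\rho$ belongs to a vector in the form domain \emph{if and only if}
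\begin{equation}\label{intro-form}
 \int_{|p|>1}|p|^2\Big(\sqrt{\rho(p)}-g|p|^{-5/2}\Big)^2dp<\infty .
\end{equation}
It belongs to a vector in $D(H)$ \emph{if and only if} it has a mean $\bar p=\int p\,\rho(p)\,dp$ and
\begin{equation}\label{intro-op}
 \int_{|p|>1}|p|^4\Big(\sqrt{\rho(p)}-\varphi(p)\Big)^2dp<\infty,\qquad
 \varphi(p):=\frac{g}{|p|^{5/2}}\Big(1-\frac1{|p|}+\frac{p\cdot\bar p}{2p^2}\Big).
\end{equation}
The domains in between are covered as well. In particular, every normalized state of finite energy satisfies
\begin{equation}\label{intro-tail}
 \|\chi(|p|>R)\Psi\|^2=2\pi g^2R^{-2}+o(R^{-2})\qquad(R\to\infty),
\end{equation}
which implies \eqref{GWresult}. Condition \eqref{intro-form} decides both questions in \eqref{GWresult} with $|p|^s$ replaced by an arbitrary measurable function of $p$. A version of it holds for every Hamiltonian constructed in \cite{GW}, and for several particles.

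Heuristically, a large momentum $p$ arises when a slow particle emits one boson of momentum close to $-p$. The amplitude of this process is about $f(-p)$ whatever the slow state was, which is why the tail does not depend on $\Psi$. To prove sufficiency we build a state with prescribed density out of such emissions.

The second statement of \eqref{GWresult} is derived in \cite{GW} from a theorem on general dressing functions: for $s\le1$ and $|k|^sf\notin L^2$ one has $U_f^*D(H_0^{1/2})\cap D(|p|^s)=\{0\}$, provided that $f$, $\omega^{1/2}f$, $\omega^{-1/2}f$, $|k|^{s/2}f$ and $|k|^s\omega^{-1/2}f$ are square integrable. We show that for \emph{all} $f\in L^2$ and \emph{all} $s>0$,
\begin{equation}\label{intro-dich}
 U_f^*D(|p|^s)\cap D(|p|^s)=\{0\}\quad\Longleftrightarrow\quad |k|^sf\notin L^2 .
\end{equation}
No condition on the field energy or the boson number of the vectors is involved.

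Results of the type \eqref{GWresult} were first obtained for the Fr\"ohlich Hamiltonian \cite{GW16}. After \cite{GW}, Lampart and Schmidt \cite{LS} described $D(H)$ by an interior-boundary condition, for massive bosons and any number of particles. This was extended to massless bosons \cite{Smassless}, pseudorelativistic particles \cite{Srel} and static spacetimes \cite{KL}. The regularity theorems in these papers identify the powers of $H_0$, and in \cite{Smassless} also of $d\Gamma(\omega)$, whose domains contain $D(H)$. They do not give the asymptotics of $\rho_\Psi$ or the set of possible densities. The boundary condition of \cite{LS} is an input to our proof of \eqref{intro-op}, and it suggested the construction in Section~\ref{sec:form}. Equation \eqref{intro-tail} is an analogue of Tan's tail for contact interactions \cite{Tan}, with a coefficient that here does not depend on the state. Asking for all densities of finite energy states is familiar from density functional theory \cite{Lieb}.

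Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:map} proves \eqref{intro-dich}. Section~\ref{sec:form} characterizes the densities in the form domain for a general class of models. Section~\ref{sec:nelson} proves \eqref{intro-form}--\eqref{intro-tail}; the operator domain is treated only there, that is, for one particle in three dimensions. Two auxiliary results are deferred to the appendices.

\section{Notation and Gross transform}\label{sec:notation}

Until the end of Section~\ref{sec:form} we consider $M\ge1$ particles in $\R^d$. Let $\FF$ be the symmetric Fock space over $L^2(\R^d)$, with vacuum $\xi_0$, and let $\HH=L^2(\R^{dM},\FF)$. We write $\Psi(p)$, $p=(p_1,\dots,p_M)$, for the Fourier transform of $x\mapsto\Psi(x)$, and $\rho_\Psi(p)=\|\Psi(p)\|^2$. For $k\in\R^d$, the vector $k^j\in\R^{dM}$ has $j$-th entry $k$ and all other entries zero. Thus $(e^{-ikx_j}\Psi)(p)=\Psi(p+k^j)$.

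The dispersion relation $\omega$ is locally bounded and positive almost everywhere. We set
\[
 \Omega=d\Gamma(\omega),\qquad H_0=p^2+\Omega,\qquad N_S=d\Gamma(\chi_S),\qquad N=N_{\R^d},\qquad \jb{k}=(1+k^2)^{1/2}.
\]
As usual $(a_k\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$. For a measurable map $k\mapsto\eta(k)\in\FF$, the symbol $\int a_k^*\eta(k)\,dk$ denotes the sequence of functions
\begin{equation}\label{creation}
 n^{-1/2}\sum_{i=1}^n\eta(k_i)^{(n-1)}(k_1,\dots,\widehat{k_i},\dots,k_n),\qquad n\ge1,
\end{equation}
with vanishing vacuum component. Norms of such sequences may be infinite.

Let $W(h)=\exp(a^*(h)-a(h))$. For $f\in L^2(\R^d)$ the Gross transform is defined by
\[
 (U_f^*\Phi)(x)=W(F_x)\Phi(x),\qquad F_x(k)=f(k)\sum_{j=1}^Me^{-ikx_j}.
\]
For $M=1$ this is the operator of \cite{GW}. We use the following standard facts. If $f$ vanishes outside $S$, then $U_f$ acts trivially on the bosons outside $S$ and leaves $D(N_S^{1/2})$ invariant. On this domain, for almost every $k\in S$,
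\begin{equation}\label{shift}
 a_kU_f^*\Phi=U_f^*(a_k+F(k))\Phi ,
\end{equation}
where $F(k)$ is multiplication by $F_x(k)$. Moreover $\|(W(h)-1)\eta\|\le2\|h\|\,\|(N+1)^{1/2}\eta\|$.

\section{Mapping properties of the Gross transform}\label{sec:map}

The first theorem extends \cite[Theorem~4.1]{GW} beyond $s=1$ by a standard commutator argument. The second is the main result of this section.

\begin{theorem}\label{thm:incl}
Let $f\in L^2(\R^d)$ vanish outside $S$, let $s>0$ and $r=\max\{s,1\}$. If $|k|^sf\in L^2$, then $U_f$ and $U_f^*$ leave $D(|p|^s)\cap D(N_S^{r/2})$ invariant.
\end{theorem}

\begin{proof}
Let $\ell(p,n)=|p|^s+(n+1)^{r/2}$, $p'=p-k^j$ and $u=\min\{|p|,|p'|\}$. The difference $\big||p'|^s-|p|^s\big|$ is at most $|k|^s$ if $s\le1$, and at most $C|k|^s+C|k|u^{s-1}$ if $s>1$. In the latter case $u^{s-1}(n+1)^{1/2}\le u^s+(n+1)^{s/2}$. Hence
\begin{equation}\label{ell}
 |\ell(p',n+1)-\ell(p,n)|\le C\jb{k}^s(n+1)^{-1/2}\min\{\ell(p,n),\ell(p',n+1)\}.
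\end{equation}
The bounded function $\ell_\eps=\ell/(1+\eps\ell)$ satisfies \eqref{ell} with the same $C$. For $L_\eps=\ell_\eps(p,N_S)$ we have
\[
 [L_\eps,a^*(F)]=\sum_j\int f(k)\,a_k^*e^{-ikx_j}\big(\ell_\eps(p-k^j,N_S+1)-\ell_\eps(p,N_S)\big)\,dk .
\]
By \eqref{ell} and Lemma~\ref{lm:order}, both $[L_\eps,a^*(F)]L_\eps^{-1}$ and $L_\eps^{-1}[L_\eps,a^*(F)]$ have norm at most $C\|\jb{k}^sf\|$. The adjoint of the second operator is $-[L_\eps,a(F)]L_\eps^{-1}$. So $\Phi_t=U_{tf}^*\Phi$, with $\Phi\in D(N_S^{1/2})$, satisfies
\[
 \Big|\frac{d}{dt}\|L_\eps\Phi_t\|^2\Big|=2\big|\Rea\sprod{L_\eps\Phi_t}{[L_\eps,a^*(F)-a(F)]\Phi_t}\big|\le C\|L_\eps\Phi_t\|^2
\]
uniformly in $\eps$. Gronwall's inequality and the limit $\eps\to0$ complete the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $f\in L^2(\R^d)$, $\Phi\in\HH$ and $\eps>0$. For each $j$ and all sufficiently large $R$,
\[
 \|\chi(|p_j|>R)\Phi\|+\|\chi(|p_j|>R)U_f^*\Phi\|\ge(1-\eps)\,\|f\chi(|k|>2R)\|\,\|\Phi\| .
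\]
\end{theorem}

\begin{proof}
Let $j=1$, $\|\Phi\|=1$, $\Psi=U_f^*\Phi$, $f_R=f\chi(|k|>2R)$ and $t=\|f_R\|$. Then $t\to0$ as $R\to\infty$, and we may assume $t>0$. Write $\FF=\FF_<\otimes\FF_>$, where $\FF_>$ contains the bosons with $|k|>2R$. The projection $Q=1\otimes|\xi_0\rangle\langle\xi_0|$ tends strongly to $1$ as $R\to\infty$.

We regard $e_x(k)=t^{-1}f_R(k)e^{-ikx_1}$ as a one-boson vector in $\FF_>$ and define an operator $B$ on $\HH$ by
\[
 B(x)=1\otimes|\xi_0\rangle\langle e_x|=Q\,a(e_x).
\]
Then $\|B\|=1$ and $BQ=0$. We compare the expectations of $B$ in $\Phi$ and $\Psi$.

Let $P=\chi(|p_1|>R)$. Since $B$ changes $p_1$ by more than $2R$, we have $(1-P)B(1-P)=0$. As $P$ commutes with $Q$, every unit vector $\Theta$ satisfies
\begin{equation}\label{Bupper}
 |\sprod{\Theta}{B\Theta}|\le|\sprod{\Theta}{BP\Theta}|+|\sprod{P\Theta}{B(1-P)\Theta}|\le\|P\Theta\|\big(1+\|(1-Q)\Theta\|\big).
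\end{equation}

Now let $F_{R,x}=F_x\chi(|k|>2R)$, so that $\|F_{R,x}\|\le Mt$. The operator $\Delta=U_fBU_f^*-B$ is given by
\[
 \Delta(x)=1\otimes\Big(|W(-F_{R,x})\xi_0\rangle\langle W(-F_{R,x})e_x|-|\xi_0\rangle\langle e_x|\Big).
\]
It follows that $\|\Delta\|\le5Mt$ and $Q\Delta(x)Q=e^{-\|F_{R,x}\|^2}\sprod{e_x}{F_{R,x}}\,Q$. Replacing $\Phi$ by $Q\Phi$ and back, at a cost $o(t)$ each time, we find
\begin{align*}
 \sprod{\Psi}{B\Psi}-\sprod{\Phi}{B\Phi}&=\int\sprod{e_x}{F_{R,x}}\,\|\Phi(x)\|^2dx+o(t)\\
 &=t+\frac1t\sum_{j\ne1}\int|f_R(k)|^2\Big(\int e^{ik(x_1-x_j)}\|\Phi(x)\|^2dx\Big)dk+o(t).
\end{align*}
The sum over $j\neq1$ contributes $o(t)$, by the Riemann--Lebesgue lemma. Applying \eqref{Bupper} to $\Phi$ and $\Psi$ gives $(1-o(1))\,t\le(1+o(1))(\|P\Phi\|+\|P\Psi\|)$.
\end{proof}

\begin{corollary}\label{cor:dich}
Let $f\in L^2(\R^d)$, $s>0$ and $r=\max\{s,1\}$.
\begin{itemize}
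\item[(a)] If $|k|^sf\notin L^2$, then $U_f^*D(|p|^s)\cap D(|p|^s)=\{0\}$.
\item[(b)] If $|k|^sf\in L^2$, then this intersection is dense. If in addition $\omega$ is bounded away from zero on $\{f\ne0\}$, then $U_f^*D(H_0^{r/2})\subset D(|p|^s)$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\Phi\ne0$ and $U_f^*\Phi$ both lie in $D(|p|^s)$. Square the inequality of Theorem~\ref{thm:lower} and integrate it against $R^{2s-1}dR$ over large $R$. This gives $|k|^sf\in L^2$ and proves (a). Part (b) follows from Theorem~\ref{thm:incl} with $S=\{f\neq0\}$, since $N_S\le C\Omega$ under the additional assumption.
\end{proof}

\section{Momentum densities of form domain vectors}\label{sec:form}

In this section $f$ vanishes outside a set $S$, and we assume
\[
 (f)\qquad \inf_S\omega>0,\qquad\omega(k)\le C\jb{k}^2,\qquad \jb{k}^{1/2}f\in L^2,\qquad |k|\,\omega^{-1/2}f\in L^2 .
\]
The Hamiltonians constructed in \cite[Theorem~3.3]{GW} have form domain $U_f^*D(H_0^{1/2})$, where
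\begin{equation}\label{dressing}
 f(k)=-\frac{v(k)}{\omega(k)+k^2}\,\chi(|k|>K)
\end{equation}
and $K$ is large. The hypotheses of that theorem include the first two conditions of $(f)$ and give $\jb{k}\omega^{-1/4}f\in L^2$, which implies the other two. So all of these models are covered.

We first describe the form domain without reference to $U_f$. For $\Psi\in\HH$ let
\[
 \Xi_j(p)=p_j\Psi(p)+\int kf(k)\,a_k^*\Psi(p+k^j)\,dk,\qquad \kappa(\Psi)=\int|k||f(k)|\,\|a_k\Psi\|\,dk .
\]

\begin{lemma}\label{lm:intrinsic}
Assume $(f)$. A vector $\Psi\in\HH$ belongs to $U_f^*D(H_0^{1/2})$ if and only if
\[
 \text{\rm(i)}\ \ \int\omega(k)\|(a_k-F(k))\Psi\|^2dk<\infty\qquad\text{and}\qquad\text{\rm(ii)}\ \ \Xi_j\in\HH^d\ \text{ for all }j.
\]
Condition {\rm(i)} implies $\kappa(\Psi)<\infty$.
\end{lemma}

\begin{proof}
Let $\Phi=U_f\Psi$. If (i) holds, or if $\Phi\in D(\Omega^{1/2})$, then both vectors lie in $D(N_S^{1/2})$, and by \eqref{shift} the integral in (i) equals $\|\Omega^{1/2}\Phi\|^2$. We assume that it is finite and show that (ii) is equivalent to $\Phi\in D(|p|)$.

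Let $U_\Lambda$ be the Gross transform of $f_\Lambda=f\chi(|k|\le\Lambda)$, so that $U_\Lambda^*\to U_f^*$ and $U_\Lambda\to U_f$ strongly. By \eqref{shift} and Cauchy--Schwarz,
\begin{equation}\label{kappa}
 \kappa(\Psi),\ \kappa(U_\Lambda^*\Phi)\le\big\||k|\omega^{-1/2}f\big\|\,\|\Omega^{1/2}\Phi\|+M\big\||k|^{1/2}f\big\|^2\|\Phi\| .
\end{equation}
By Theorem~\ref{thm:incl}, $\DD=D(|p|)\cap D(N_S^{1/2})$ is invariant under $U_\Lambda$ and $U_\Lambda^*$. Differentiating the Weyl operator with respect to $x_j$, as in \cite[Lemma~C.6]{GW}, gives
\begin{equation}\label{ptransform}
 U_\Lambda^*p_jU_\Lambda=p_j+a^*(h_\Lambda)+a(h_\Lambda)+c_\Lambda\qquad\text{on }\DD .
\end{equation}
Here $h_{\Lambda,x}(k)=kf_\Lambda(k)e^{-ikx_j}$, and $c_\Lambda(x)=-\Rea\sprod{F_x}{h_{\Lambda,x}}$ is bounded by $M\||k|^{1/2}f\|^2$. Note that $\|a(h_\Lambda)\Theta\|\le\kappa(\Theta)$ for all $\Theta\in D(N_S^{1/2})$.

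Let $\DD_0$ consist of the vectors with finitely many nonzero components, each compactly supported in $(p,k_1,\dots,k_n)$. If $\zeta\in\DD_0$ has no bosons with $|k|>\Lambda$, then
\begin{equation}\label{pairing}
 \sprod{\zeta}{\Xi_j}=\sprod{(p_j+a(h_\Lambda))\zeta}{\Psi}.
\end{equation}

Suppose that $\Phi\in D(|p|)$. For $\zeta\in\DD_0$ the vector $a(h_\Lambda)\zeta$ is independent of $\Lambda$ when $\Lambda$ is large. By \eqref{pairing} and \eqref{ptransform},
\[
 \sprod{\zeta}{\Xi_j}=\lim_{\Lambda\to\infty}\sprod{(p_j+a(h_\Lambda))\zeta}{U_\Lambda^*\Phi}
 =\lim_{\Lambda\to\infty}\sprod{\zeta}{U_\Lambda^*p_j\Phi-(a(h_\Lambda)+c_\Lambda)U_\Lambda^*\Phi}.
\]
This is bounded by $C\|\zeta\|$ because of \eqref{kappa}, and (ii) follows.

Conversely, assume (ii). By truncation in $p$ and $N$, \eqref{pairing} extends to all vectors in $\DD$ without bosons beyond $\Lambda$. For $\zeta\in\DD_0$ and large $\Lambda$, $U_\Lambda^*\zeta$ is such a vector. Hence
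\[
 \sprod{p_j\zeta}{U_\Lambda\Psi}=\sprod{U_\Lambda^*\zeta}{\Xi_j+(a(h_\Lambda)+c_\Lambda)\Psi}.
\]
Letting $\Lambda\to\infty$ gives $|\sprod{p_j\zeta}{\Phi}|\le C\|\zeta\|$. Since $\DD_0$ is a core for the components of $p_j$, we conclude that $\Phi\in D(|p|)$.
\end{proof}

\begin{theorem}\label{thm:form}
Assume $(f)$. A probability density $\rho$ on $\R^{dM}$ is the momentum density of a vector in $U_f^*D(H_0^{1/2})$ if and only if $\int|p|\rho\,dp<\infty$ and, for $j=1,\dots,M$,
\begin{equation}\label{criterion}
 |p_j|\sqrt\rho-\sqrt{\Sigma_j}\in L^2(\R^{dM}),\qquad\text{where}\quad\Sigma_j(p)=\int k^2|f(k)|^2\rho(p+k^j)\,dk .
\end{equation}
\end{theorem}

\begin{proof}
We begin with a bound that is used in both directions. Let $b(q,k)\in\C^d$ satisfy $|b(q,k)|\le|k||f(k)|$, and let $\eta_p(k)=b(p+k^j,k)\Psi(p+k^j)$. By Cauchy--Schwarz in $p$, the exchange term $X$ of Lemma~\ref{lm:order} obeys
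\begin{equation}\label{exchange}
 \int X(\eta_p)\,dp\le\kappa(\Psi)^2 .
\end{equation}

\emph{Necessity.} Let $\Psi\in U_f^*D(H_0^{1/2})$ and $\rho=\rho_\Psi$. Theorem~\ref{thm:incl} with $s=1/2$ gives $\int|p|\rho<\infty$. Since $|k|\le|p+k^j|+|p|$, it follows that $\Sigma_j$ is locally integrable. With $b=kf(k)$, Lemma~\ref{lm:order} yields
\[
 \big||p_j|\sqrt{\rho(p)}-\sqrt{\Sigma_j(p)}\big|\le\|\Xi_j(p)\|+X(\eta_p)^{1/2}.
\]
The right-hand side is square integrable by Lemma~\ref{lm:intrinsic} and \eqref{exchange}.

\emph{Sufficiency.} Fix Borel versions of $\rho$ and $f$ that are finite everywhere. In integrals indexed by $j$ we write $q=p+k^j$. By assumption,
\[
 J:=\iint\jb{k}\jb{q}|f(k)|^2\rho(q)\,dk\,dq<\infty .
\]
Let $\tau=\tau(q,k)$ be the characteristic function of $\{|k|>3|q|+1\}$. If $\tau=1$, then
\begin{equation}\label{geometry}
 |p|>2|q|+1,\qquad |k|\le\tfrac32|p|,\qquad |p_j|>|p_i|\quad\text{for }i\ne j.
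\end{equation}
Define
\[
 (A\Psi)(p)=\sum_j\int\tau f(k)\,a_k^*\Psi(q)\,dk,\qquad \tilde\rho(p)=\sum_j\int\tau|f(k)|^2\rho(q)\,dk .
\]
Then $\tilde\rho\in L^1$. Considering the two values of $\tau$ separately, we see that $(|k|-\tau|p|)^2\le C\jb{k}\jb{q}$. The triangle inequality in $L^2(dk)\otimes\C^M$ therefore gives
\[
 \int\Big(\big(\textstyle\sum_j\Sigma_j\big)^{1/2}-|p|\sqrt{\tilde\rho}\Big)^2dp\le CJ .
\]
Together with \eqref{criterion} this shows that
\begin{equation}\label{delta}
 |p|\,\delta\in L^2,\qquad\text{where }\delta:=\big|\sqrt\rho-\sqrt{\tilde\rho}\big| .
\end{equation}

\emph{Step 1: construction of $\Psi$.} Let $E=\{0<\tilde\rho<\infty,\ \rho\le4\tilde\rho\}$. Set $\theta=\sqrt{\rho/\tilde\rho}$ on $E$ and $\theta=0$ elsewhere, so that $\theta\le2$. Since $A$ raises the boson number, the equation
\[
 \Psi(p)=\chi_{E^c}(p)\sqrt{\rho(p)}\,\xi_0+\theta(p)(A\Psi)(p)
\]
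defines the components of $\Psi$ recursively. By \eqref{geometry} and induction on $n$, the function $\Psi^{(n)}(p,k_1,\dots,k_n)$ vanishes unless, after reordering,
\begin{equation}\label{cascade}
 \tfrac32|p|\ge|k_1|,\qquad|k_i|>2|k_{i+1}|,\qquad|k_n|>1 .
\end{equation}
Indeed, the bosons in $\Psi(q)$ have momenta at most $\frac32|q|$, while the new one has $|k|>3|q|+1$.

In $A\Psi$ the created boson is thus always the one of largest momentum, and it is emitted by the particle for which $|p_j|$ is largest. The terms in \eqref{creation} and in the sum over $j$ therefore have disjoint supports, and
\begin{equation}\label{noexchange}
 \|(A\Psi)(p)\|^2=\sum_j\int\tau|f(k)|^2\|\Psi(q)\|^2dk .
\end{equation}
For $|p|\le1$ we have $p\notin E$ and hence $\|\Psi(p)\|^2=\rho(p)$. Since $|q|<(|p|-1)/2$ in \eqref{noexchange}, induction over the balls $|p|\le1,2,3,\dots$ shows that $\|(A\Psi)(p)\|^2=\tilde\rho(p)$ and $\|\Psi(p)\|^2=\rho(p)$ for all $p$. Almost everywhere outside $E$ we have $\sqrt\rho\ge2\sqrt{\tilde\rho}$. Hence, almost everywhere,
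\begin{equation}\label{close}
 |\theta-1|\sqrt{\tilde\rho}\le\delta,\qquad\|\Psi(p)-(A\Psi)(p)\|\le3\delta(p).
\end{equation}

\emph{Step 2: condition {\rm(i)}.} By the definition of $\Psi$,
\[
 \big((a_k-F(k))\Psi\big)(p)=\sum_j\big(\theta(p)\tau-1\big)f(k)\Psi(q)+\theta(p)(Aa_k\Psi)(p).
\]
We integrate the squared norm of each term against $\omega(k)\,dk\,dp$. Consider a term of the sum. Where $\tau=0$ we have $\omega(k)\le C\jb{k}\jb{q}$, which gives at most $CJ$. Where $\tau=1$ we have $\omega(k)\le Cp^2$, which gives at most $C\int p^2(\theta-1)^2\tilde\rho$. This is finite by \eqref{delta} and \eqref{close}.

For the last term, the argument leading to \eqref{noexchange} applies to $a_k\Psi$ as well. Moreover $\|\Omega^{1/2}\Psi(q)\|^2\le Cq^2\rho(q)$ by \eqref{cascade}. Hence
\[
 \int\omega(k)\|Aa_k\Psi\|^2dk=M\iint\tau(q,k')|f(k')|^2\|\Omega^{1/2}\Psi(q)\|^2dk'dq\le CJ .
\]
This proves (i), and so $\kappa(\Psi)<\infty$.

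\emph{Step 3: condition {\rm(ii)}.} For each $i$,
\[
 \Xi_i(p)=p_i(\Psi-A\Psi)(p)+\sum_j\int b_{ij}(q,k)\,a_k^*\Psi(q)\,dk,\qquad b_{ij}=f(k)\big(\tau q_i+\delta_{ij}(1-\tau)k\big).
\]
The first term lies in $\HH^d$ by \eqref{delta} and \eqref{close}. The kernels satisfy $|b_{ij}|\le|k||f|$ and $|b_{ij}|^2\le C\jb{k}\jb{q}|f|^2$. By Lemma~\ref{lm:order} and \eqref{exchange}, each remaining term has squared norm at most $CJ+\kappa(\Psi)^2$. Lemma~\ref{lm:intrinsic} now gives $\Psi\in U_f^*D(H_0^{1/2})$.
\end{proof}

\section{The Nelson model in three dimensions}\label{sec:nelson}

We return to \eqref{formal}, with $d=3$, $M=1$, $m\ge0$ and $g>0$.

\begin{theorem}\label{thm:nelson}
Let $\rho$ be a probability density on $\R^3$.
\begin{itemize}
\item[(a)] For $\frac12\le\sigma<1$, $\rho$ is the momentum density of a vector in $D(|H|^\sigma)$ if and only if
\[
 \int_{|p|>1}|p|^{4\sigma}\big(\sqrt{\rho(p)}-g|p|^{-5/2}\big)^2dp<\infty .
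\]
\item[(b)] $\rho$ is the momentum density of a vector in $D(H)$ if and only if $\int|p|\rho<\infty$ and \eqref{intro-op} holds.
\end{itemize}
\end{theorem}

\begin{proof}[Proof for $\sigma=1/2$]
The form domain is $U_f^*D(H_0^{1/2})$ with $f$ given by \eqref{dressing}. Let $h=|k||f|$ and $h_0=g\jb{k}^{-3/2}$. Then $h-h_0\in L^2$. Splitting the integral at $|p|=2\jb{q}$ shows that $\|h_0(q-\cdot)-h_0\|^2\le C\log(2+|q|)$. If $\int|q|\rho<\infty$, the triangle inequality in $L^2(\rho\,dq)$ therefore gives
\[
 \int\big(\sqrt{\Sigma_1(p)}-h_0(p)\big)^2dp\le\int\|h(q-\cdot)-h_0\|^2\rho(q)\,dq<\infty .
\]
Thus \eqref{criterion} becomes $|p|\sqrt\rho-h_0\in L^2$, which is \eqref{intro-form}. Since \eqref{intro-form} implies $\int|p|\rho<\infty$, the claim follows from Theorem~\ref{thm:form}.
\end{proof}

For $\sigma>1/2$ we use the operator of \cite{LS},
\[
 (G\Psi)(p)=-(p^2+\Omega+\mu)^{-1}\int v(k)\,a_k^*\Psi(p+k)\,dk,\qquad\mu\ge1 .
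\]
The first of the next two lemmas collects bounds of the kind found in \cite{LS,Smassless}. The second computes the momentum density of $G\Psi$.

\begin{lemma}\label{lm:G}
Let $\frac12\le\gamma<1$. With constants independent of $\mu$,
\begin{align}
 \|G\|&\le C\mu^{-1/4},\label{G1}\\
 \|(\Omega+\mu)^\gamma G\Psi\|&\le C\mu^{-1/4}\|(\Omega+\mu)^\gamma\Psi\|+C\|\jb{p}^{1/2}\Psi\|,\label{G2}\\
 \|\chi(\Omega>p^2)\,\Omega G\Psi\|&\le C\|(\Omega+\jb{p})^{3/4}\Psi\|.\label{G3}
\end{align}
\end{lemma}

\begin{proof}
For a function $\beta(p,t)\ge0$, the pull-through formula gives
\begin{equation}\label{pull}
 \beta(p,\Omega)\int v(k)a_k^*\Psi(p+k)\,dk=\int a_k^*\,v(k)\,\beta(p,\Omega+\omega(k))\Psi(p+k)\,dk .
\end{equation}
By Lemma~\ref{lm:order} with $\alpha=1$, the squared $\HH$-norm of \eqref{pull} is at most $g^2\sprod{\Psi}{I(p,\Omega)\Psi}$, where
\[
 I(q,t)=\int\frac{t+\omega(k)}{\omega(k)^2}\,\beta\big(q-k,t+\omega(k)\big)^2dk .
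\]
Below we use that the integral of a product of two symmetric decreasing functions is largest when their centers coincide.

For $\beta=(p^2+t+\mu)^{-1}$ we get $I\le\int|k|^{-2}((q-k)^2+\mu)^{-1}dk\le C\mu^{-1/2}$. This proves \eqref{G1}.

For $\beta=(t+\mu)^\gamma(p^2+t+\mu)^{-1}$ put $u=t+\mu$. The regions $\omega(k)\le u$ and $\omega(k)>u$ give
\[
 I\le Cu^{2\gamma+1}\int\frac{dk}{k^2((q-k)^2+u)^2}+C\int\frac{\omega(k)^{2\gamma-1}dk}{((q-k)^2+1)^2}\le Cu^{2\gamma-1/2}+C\jb{q}^{2\gamma-1},
\]
because $0\le2\gamma-1<1$. This proves \eqref{G2}.

For \eqref{G3} it suffices to take $\beta=\chi(t>p^2)$. The inequality $(q-k)^2<t+\omega(k)$ forces $|q-k|\le u:=C(t+\jb{q})^{1/2}$. Hence $I\le C(u^2+tu)\le C(t+\jb{q})^{3/2}$.
\end{proof}

From now on $\frac12<\sigma\le1$. We set $\gamma=\sigma$ if $\sigma<1$, and $\gamma=7/8$ if $\sigma=1$. We fix $\mu$ so large that the factors $C\mu^{-1/4}$ in \eqref{G1} and \eqref{G2} are at most $1/4$. By \cite{LS} and Appendix~\ref{app:ibc}, the isomorphism $1-G$ of $\HH$ maps $D(H)$ onto $D(H_0)$. It is bounded in the graph norms by the closed graph theorem, so interpolation gives
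\begin{equation}\label{ibc}
 D(|H|^\sigma)=\{\Psi\in\HH:\ (1-G)\Psi\in D(H_0^\sigma)\}.
\end{equation}

\begin{lemma}\label{lm:amplitude}
Let $\Psi\in D(|p|^{7/8})\cap D(\Omega^\gamma)$ be normalized, and let $\varphi$ be defined by \eqref{intro-op} with $\bar p$ the mean of $\rho=\rho_\Psi$. Then
\[
 \int_{|p|>1}|p|^{4\sigma}\big(\|(G\Psi)(p)\|-\varphi(p)\big)^2dp<\infty .
\]
\end{lemma}

\begin{proof}
Let $Y=g^{-2}|p|^4\|(G\Psi)(p)\|^2$ and
\[
 Y_0=g^{-2}|p|^4\varphi^2=\frac1{|p|}\Big(1-\frac2{|p|}+\frac{p\cdot\bar p}{p^2}\Big)+O(|p|^{-3}).
\]
It is enough to consider $|p|>R$, with $R\ge1$ so large that $\varphi>0$ and $Y_0\ge1/(2|p|)$ there. We call a function \emph{negligible} if its modulus is at most $u_1+u_2$, with nonnegative $u_1\in L^1(|p|^{4\sigma-4}dp)$ and $u_2\in L^2(|p|^{4\sigma-3}dp)$. Functions in $L^1(dp)+L^2(|p|\,dp)$ are negligible, in particular those of order $|p|^{-5/2}$. If $|Y-Y_0|\le u_1+u_2$, then
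\[
 \big(\sqrt Y-\sqrt{Y_0}\big)^2\le\min\big\{|Y-Y_0|,\ 2|p||Y-Y_0|^2\big\}\le2u_1+8|p|u_2^2 .
\]
It therefore suffices to show that $Y-Y_0$ is negligible. By \eqref{pull} and Lemma~\ref{lm:order}, $|Y-Y_1|\le Z_\alpha$ for every $\alpha\ge1$, where
\begin{align*}
 Y_1(p)&=\int\frac1{\omega(q-p)}\Big\|\Big(1+\frac{\omega(q-p)+\Omega+\mu}{p^2}\Big)^{-1}\Psi(q)\Big\|^2dq,\\
 Z_\alpha(p)&=\int|q-p|^{-1-\alpha}\,\|\Omega^{\alpha/2}\Psi(q)\|^2dq .
\end{align*}

\emph{The term $Y_1$.} The region $|q|>|p|/2$ contributes at most $\int_{|q|>|p|/2}|q-p|^{-1}\rho(q)\,dq$. By Minkowski's inequality, the norm of this function in $L^2(|p|\,dp)$ is at most $C\int|q|\rho<\infty$. For $|q|\le|p|/2$ we have
\begin{align*}
 \frac1{\omega(q-p)}&=\frac1{|p|}\Big(1+\frac{p\cdot q}{p^2}+O\Big(\frac{\jb{q}^2}{p^2}\Big)\Big),\\
 \Big(1+\frac{\omega(q-p)+\Omega+\mu}{p^2}\Big)^{-2}&=1-\frac2{|p|}+O\Big(\frac{\jb{q}+\Omega}{p^2}\Big).
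\end{align*}
The second line holds because $t\mapsto(1+t)^{-2}$ is Lipschitz on $[0,\infty)$ and $\omega(q-p)=|p|+O(\jb{q})$. In this region $\jb{q}^2\le C|p|^{1/2}\jb{q}^{3/2}$. Since $\int\jb{q}^{3/2}\rho$ and $\|\Omega^{1/2}\Psi\|$ are finite, the error terms contribute $O(|p|^{-5/2})$. Extending the integral of the main terms to all $q$ costs another $O(|p|^{-5/2})$. Thus $Y_1-Y_0$ is negligible.

\emph{The term $Z_\alpha$.} If $\sigma<1$, take $\alpha=2\sigma$. Then $\sup_q\int\jb{p}^{4\sigma-4}|q-p|^{-1-2\sigma}dp<\infty$, and so $Z_\alpha\in L^1(|p|^{4\sigma-4}dp)$.

If $\sigma=1$, take $\alpha=5/4$. The part of $Z_\alpha$ with $|q-p|\le1$ is integrable. By Minkowski's inequality, the norm of the other part in $L^2(|p|\,dp)$ is at most
\[
 \int\Big(\int_{|k|>1}\frac{|q-k|}{|k|^{9/2}}\,dk\Big)^{1/2}\|\Omega^{5/8}\Psi(q)\|^2dq\le C\int\jb{q}^{1/2}\|\Omega^{5/8}\Psi(q)\|^2dq .
\]
This is finite because $\jb{q}^{1/2}\Omega^{5/4}\le\jb{q}^{7/4}+\Omega^{7/4}$.
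\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nelson} for $\sigma>1/2$]
For $\sigma<1$ the function $|p|^{2\sigma}(\varphi-g|p|^{-5/2})$ is square integrable on $|p|>1$. In both (a) and (b), the condition on $\rho$ is therefore equivalent to
\begin{equation}\label{unified}
 \int\jb{p}^{7/4}\rho\,dp<\infty\qquad\text{and}\qquad\int_{|p|>1}|p|^{4\sigma}\big(\sqrt\rho-\varphi\big)^2dp<\infty .
\end{equation}

\emph{Necessity.} Let $\Psi\in D(|H|^\sigma)$ be normalized, and let $\Phi=(1-G)\Psi\in D(H_0^\sigma)$. The case $\sigma=1/2$ shows that $\Psi\in D(|p|^{7/8})$. Put $b_n=\|(\Omega+\mu)^\gamma\chi(N\le n)\Psi\|$. Since $G$ raises $N$ by one, \eqref{G2} gives $b_n\le C+\frac14b_{n-1}$, and $b_0<\infty$. Hence $\Psi\in D(\Omega^\gamma)$. Now \eqref{unified} follows from Lemma~\ref{lm:amplitude} and from $\big|\sqrt{\rho_\Psi(p)}-\|(G\Psi)(p)\|\big|\le\|\Phi(p)\|$.

\emph{Sufficiency.} Assume \eqref{unified}. For $r>0$ and $\xi\in\FF$ orthogonal to $\xi_0$, let
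\[
 \tilde\xi=\xi+(r-\|\xi\|)_+\,\xi_0,\qquad P_r(\xi)=r\,\tilde\xi/\|\tilde\xi\|,
\]
and let $P_0=0$. We have $\|\tilde\xi\|\ge r/\sqrt2$, and $\xi\mapsto\tilde\xi$ has Lipschitz constant $\sqrt2$. In a Hilbert space $\big\|y/\|y\|-z/\|z\|\big\|^2\le\|y-z\|^2/(\|y\|\|z\|)$. So $P_r$ has Lipschitz constant $2$. The part of $P_r(\xi)$ orthogonal to $\xi_0$ is $\theta\xi$ with $0\le\theta\le\sqrt2$. Considering $\|\xi\|\ge r$ and $\|\xi\|<r$ separately, we also find
\begin{equation}\label{Pclose}
 \|P_r(\xi)-\xi\|\le2\big|r-\|\xi\|\big| .
\end{equation}

Define $(T\Psi)(p)=P_{\sqrt{\rho(p)}}\big((G\Psi)(p)\big)$. Since $\|G\|\le1/4$, this is a contraction of $\HH$. The set
\[
 \mathcal K=\{\Psi\in\HH:\ \rho_\Psi=\rho,\ \|(\Omega+\mu)^\gamma\Psi\|\le b\}
\]
is closed, and it contains $\sqrt\rho\,\xi_0$ if $b\ge\mu^\gamma$. For $\Psi\in\mathcal K$ we have $\rho_{T\Psi}=\rho$ and, by \eqref{G2},
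\[
 \|(\Omega+\mu)^\gamma T\Psi\|\le\mu^\gamma+\sqrt2\,\Big(\frac b4+C\Big(\int\jb{p}\rho\Big)^{1/2}\Big).
\]
For large $b$ the set $\mathcal K$ is therefore invariant, and $T$ has a fixed point $\Psi\in\mathcal K$.

Let $\Phi=\Psi-G\Psi$. By \eqref{Pclose}, \eqref{unified} and Lemma~\ref{lm:amplitude}, $\Phi\in D(|p|^{2\sigma})$. If $\sigma<1$, then $\Phi\in D(\Omega^\sigma)$ by \eqref{G2}. If $\sigma=1$, then $\|\chi(\Omega\le p^2)\Omega\Phi\|\le\|p^2\Phi\|$, and
\[
 \chi(\Omega>p^2)\,\Omega\Phi=(\theta(p)-1)\,\chi(\Omega>p^2)\,\Omega G\Psi
\]
lies in $\HH$ by \eqref{G3}. In both cases $\Phi\in D(H_0^\sigma)$, and $\Psi\in D(|H|^\sigma)$ by \eqref{ibc}.
\end{proof}

\begin{corollary}\label{cor:nelson}
\begin{itemize}
\item[(a)] Every normalized $\Psi\in D(|H|^{1/2})$ satisfies \eqref{intro-tail}. If $\Psi\in D(H)$, then
\[
 \|\chi(|p|>R)\Psi\|^2=2\pi g^2R^{-2}-\tfrac{8\pi}3g^2R^{-3}+o(R^{-3}).
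\]
\item[(b)] For every measurable $w:\R^3\to[0,\infty)$,
\begin{align*}
 D(|H|^{1/2})\cap D(w(p))=\{0\}&\iff\min\{w,\jb{p}\}\,\jb{p}^{-5/2}\notin L^2,\\
 D(|H|^{1/2})\subset D(w(p))&\iff w\jb{p}^{-1}\in L^\infty\ \text{ and }\ w\jb{p}^{-5/2}\in L^2 .
\end{align*}
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem~\ref{thm:nelson}, the $L^2$-norm of $\sqrt{\rho_\Psi}$ over $|p|>R$ differs from that of $g|p|^{-5/2}$ by $o(R^{-1})$. For $\Psi\in D(H)$ it differs from that of $\varphi$ by $o(R^{-2})$. It remains to integrate; the term linear in $\bar p$ has angular average zero.

(b) Let $w_0=\min\{w,\jb{p}\}$, and let $R\ge1$ satisfy $2\pi g^2R^{-2}<1$. If the intersection contains a unit vector, with density $\rho$, then on $|p|>1$
\[
 g\,w_0|p|^{-5/2}\le w\sqrt\rho+\jb{p}\big|\sqrt\rho-g|p|^{-5/2}\big|\in L^2 .
\]
Conversely, let $w_0\jb{p}^{-5/2}\in L^2$. Put $\rho=g^2|p|^{-5}\chi(w\le\jb{p})$ for $|p|>R$, and place the remaining mass on a subset of $\{|p|\le R\}$ where $w$ is bounded. Then \eqref{intro-form} holds and $\int w^2\rho<\infty$. This proves the first equivalence.

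In the second, the implication from right to left is immediate from \eqref{intro-form}. If $w\jb{p}^{-1}\notin L^\infty$, there is $u\ge0$ with $\jb{p}u\in L^2$ and $wu\notin L^2$. For a suitable $c>0$, $\sqrt\rho=g|p|^{-5/2}\chi(|p|>R)+cu$ defines a probability density satisfying \eqref{intro-form}, with $\int w^2\rho=\infty$. So the inclusion forces $w\le Cw_0$, and then $w\jb{p}^{-5/2}\in L^2$ by the first equivalence.
\end{proof}

For example, for $w=\jb{p}(\log(e+|p|))^{-\nu}$ the inclusion holds if $\nu>1/2$, and the intersection is trivial if $\nu\le1/2$. By part (a), the form domains for different values of $g>0$ intersect trivially.

\medskip\noindent
\emph{Remark:} For $M$ particles and $m>0$ the form domain is again $U_f^*D(H_0^{1/2})$ \cite{Nelson}, so Theorem~\ref{thm:form} applies. Take the $L^2$-norm in \eqref{criterion} over all momenta other than $p_j$ and use the triangle inequality. This shows that the marginal density of each $p_j$ satisfies \eqref{intro-form}, and hence has the tail \eqref{intro-tail}.

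\appendix

\section{Creation operators}

The following normal ordering bound is standard; compare \cite[Lemma~B.4]{GW}. It remains true with $\FF$ replaced by its tensor product with any Hilbert space.

\begin{lemma}\label{lm:order}
Let $\eta\in L^2(\R^d,\FF)$ and $X(\eta)=\iint\|a_{k'}\eta(k)\|\,\|a_k\eta(k')\|\,dk\,dk'$. Then
\[
 \bigg|\,\Big\|\int a_k^*\eta(k)\,dk\Big\|^2-\int\|\eta(k)\|^2dk\,\bigg|\le X(\eta).
\]
For $\alpha\ge1$ one has $X(\eta)\le\int\omega(k)^{-\alpha}\|\Omega^{\alpha/2}\eta(k)\|^2dk$. If $\eta$ vanishes outside $S$, then also $X(\eta)\le\int\|N_S^{1/2}\eta(k)\|^2dk$.
\end{lemma}

\begin{proof}
Expand the square of \eqref{creation}. The diagonal terms give $\int\|\eta(k)^{(n-1)}\|^2dk$, and the others give $\iint\sprod{(a_{k'}\eta(k))^{(n-2)}}{(a_k\eta(k'))^{(n-2)}}\,dk\,dk'$. Summing over $n$ and using Cauchy--Schwarz proves the first bound. For any positive function $u$, Cauchy--Schwarz and the symmetry in $k,k'$ yield
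\[
 X(\eta)\le\iint\frac{u(k')}{u(k)}\,\|a_{k'}\eta(k)\|^2dk\,dk' .
\]
Take $u=\omega^\alpha$ and use $d\Gamma(\omega^\alpha)\le\Omega^\alpha$. For the last bound, restrict the integrals to $S\times S$ and take $u=1$.
\end{proof}

\section{The boundary condition}\label{app:ibc}

Section~\ref{sec:nelson} uses that $D(H)=\{\Psi:(1-G)\Psi\in D(H_0)\}$. This description is due to Lampart and Schmidt \cite{LS} for massive bosons and to Schmidt \cite{Smassless} for massless bosons. To have it for the cutoff limit $H$ and all $m\ge0$, $g>0$, we derive it from the following case of \cite[Theorems~1.3 and~1.4]{LS}.

\begin{quote}
Let $d=3$, $|v(k)|\le g|k|^{-1/2}$, $\omega(k)\ge\jb{k}^{1/2}$ and $\int|v|^2(k^2+\omega)^{-1}dk=\infty$. Then the cutoff Hamiltonians, shifted by $E_\Lambda=\int_{|k|\le\Lambda}|v|^2(k^2+\omega)^{-1}dk$, converge in the strong resolvent sense to a self-adjoint, semibounded operator with domain $\{\Psi:\Psi+H_0^{-1}a^*(V)\Psi\in D(H_0)\}$. Here $V_x(k)=v(k)e^{-ikx}$.
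\end{quote}
By the resolvent identity, $H_0^{-1}$ may be replaced by $(H_0+\mu)^{-1}$ in this condition.

Call a boson hard if $|k|>2$ and soft otherwise, and indicate this by subscripts $h$ and $s$. Apply the quoted result to $v_h$ and $\max\{\omega,2\}$, and restrict to the subspace without soft bosons. We obtain an operator $H_h$ whose domain is given by
\[
 (1-G_h)\Psi\in D(p^2+\Omega_h),\qquad G_h=-(p^2+\Omega_h+\mu)^{-1}a^*(V_h).
\]
We let $H_h$ and $G_h$ act on $\HH$, trivially on the soft bosons.

The shifted cutoff operators that approximate $H_h$ are bounded below uniformly in $\Lambda$ \cite[Lemma~3.1]{GW}, and they commute with $\Omega_s$. The soft interaction $a(V_s)+a^*(V_s)$ is infinitesimally bounded relative to $\Omega_s$. The Neumann series for the resolvents therefore converges uniformly in $\Lambda$. It shows that $H$ equals $H_h+\Omega_s+a(V_s)+a^*(V_s)$ up to a constant, with domain $D(H_h)\cap D(\Omega_s)$. Since $G_h$ is bounded and commutes with $\Omega_s$,
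\[
 D(H)=\{\Psi\in D(\Omega_s):\ (1-G_h)\Psi\in D(H_0)\}.
\]

Let $L=H_0+\mu$ and $G'=-L^{-1}a^*(V_h)$. Then $G'=G_h-L^{-1}\Omega_sG_h$ and $G=G'-L^{-1}a^*(V_s)$. So $G-G_h$ maps $D(\Omega_s)$ into $D(H_0)$.

It remains to check that $(1-G)\Psi\in D(H_0)$ implies $\Psi\in D(\Omega_s)$. The operator $G'$ commutes with $\Omega_s$, and $\|G'\|<1$ by the proof of \eqref{G1}. As $L^{-1/2}a^*(V_s)$ is bounded, we have $(1-G')\Psi\in D(\Omega_s^{1/2})$, and hence $\Psi\in D(\Omega_s^{1/2})$. Then $a^*(V_s)\Psi\in\HH$, so $(1-G')\Psi\in D(H_0)$ and $\Psi\in D(\Omega_s)$.

\end{document}
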